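\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\ien}{I^{(n)}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title[Tails of the total internal length]{Sharp tail asymptotics for the total internal length of the Bolthausen-Sznitman coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kersting, Pardo and Siri-J\'egousse proved that the total internal length $\ien$ of the Bolthausen-Sznitman coalescent satisfies $(\log n)^2\ien/n\to1$ in probability. We determine both tails of $\ien$, up to a factor $1+o(1)$, at all diverging levels outside a central window of width $n/(\log n)^3$. In particular, the normalized length falls below $x<1$ with probability of order $1/\log n$, and exceeds $x>1$ with probability $\exp(-n^{1-1/\sqrt x+o(1)})$. We deduce corresponding estimates for the number of shared mutations in a sample.
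\end{abstract}

\maketitle

\section{Introduction and main results}

A mutation is shared by several members of a sample, without being common to all of them, when it falls on an internal branch of their genealogical tree. The number of such mutations is therefore governed by the total internal length of the tree. A law of large numbers tells us which value to expect. To decide whether an observed value is compatible with the model, one also needs the probability of a deviation.

We study this question for the Bolthausen-Sznitman coalescent \cite{BS98,Pit99}, a standard model for genealogies under strong selection. Its restriction $(\Pi^{(n)}_t,t\ge0)$ to $\{1,\dots,n\}$ starts from $n$ singletons. When $b$ blocks are present, each group of $k\ge2$ of them merges at rate
\[
\lambda_{b,k}=\frac{(k-2)!\,(b-k)!}{(b-1)!}.
\]
Thus the number of blocks drops by $k\in\{1,\dots,b-1\}$ at rate $b/(k(k+1))$, and the total rate is $b-1$. Let $N_t$ be the number of blocks of $\Pi^{(n)}_t$ and $Y_t$ the number of those which are not singletons. The total internal length is
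\[
\ien=\int_0^\infty Y_t\ind_{\{N_t\ge2\}}\,dt .
\]

The main theorem of Kersting, Pardo and Siri-J\'egousse \cite{KPS14} states that
\begin{equation}\label{eq:lln}
\frac{(\log n)^2}{n}\ien\xrightarrow[n\to\infty]{\P}1.
\end{equation}
They used it to transfer the stable limit law of the total length \cite{DIMR07} to the external length, whose moments were studied by Dhersin and M\"ohle \cite{DM13}. Diehl and Kersting \cite{DK19} obtained \eqref{eq:lln} in $L^1$, for a larger class of coalescents and together with analogues for the branches carrying a given number of leaves. Kersting, Siri-J\'egousse and Wences \cite{KSW21} computed the first two moments of the latter lengths and derived $L^2$ laws of large numbers. To our knowledge, the probabilities of deviations in \eqref{eq:lln} have not been determined, even on a logarithmic scale. Our aim is to give their exact asymptotics.

The two tails are separated by the level
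\[
m_n=\frac n{\beta^2}\sim\frac n{(\log n)^2},\qquad\text{where }\beta e^{\beta}=n .
\]
The upper tail is described by a differential equation. For $0<\theta<2/3$, the convex function
\[
f(w)=(1-w)\log(1-w)+\theta w
\]
has a unique zero $\omega(\theta)$ in $(0,1)$, and $\gamma(\theta):=f'(\omega(\theta))>0$. We will see that there is exactly one value $x=\rho(\theta)$ in $(0,1)$ for which the solution of
\begin{equation}\label{eq:ode}
\dot w_t=f(w_t)-\theta xe^{-t},\qquad w_0=x,
\end{equation}
converges to $\omega(\theta)$. Moreover $\Lambda=-\log\rho$ is analytic, $\Lambda'(0+)=0$, and $\Lambda''>0$ on $(0,1/2]$. Define
\begin{equation}\label{eq:R}
R(r)=\max_{0<\theta\le1/2}\big(\theta r-\Lambda(\theta)\big),\qquad r>0 .
\end{equation}
We write $\Phi$ for the standard normal distribution function and
\[
\delta=\int_0^\infty\frac{e^{-u}}{1+u}\,du=0.596\dots
\]
for the Euler-Gompertz constant.

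\begin{theo}\label{th:up}
There is a continuous function $Q:[0,1/2]\to(0,\infty)$, with $Q(0)=1$, such that the following holds. Let $z=z_n$ satisfy $(z/m_n-1)\log n\to+\infty$. Let $\theta$ be the maximizer in \eqref{eq:R} for $r=z/n$, and put
\[
\sigma=\sqrt{n\Lambda''(\theta)},\qquad\kappa=(\tfrac12-\theta)\sigma,\qquad\xi=\frac{z-n\Lambda'(\theta)}\sigma .
\]
Then, as $n\to\infty$,
\[
\P(\ien\ge z)\sim\frac{Q(\theta)}{2\theta}\,(n\theta)^{1/\gamma(\theta)}\,e^{\kappa^2/2}\,\Phi(\xi-\kappa)\,e^{-nR(r)} .
\]
If $r\to0$, this reduces to
\begin{equation}\label{eq:small}
\P(\ien\ge z)\sim\frac{(nR(r))^{1/\gamma(\theta)-1/2}}{\sqrt{2\pi}}\,e^{-nR(r)},
\end{equation}
where $\gamma(\theta)\sim r^{-1/2}$ and
\begin{equation}\label{eq:R0}
R(r)\sim2e^{-1-\delta/2}\sqrt r\,e^{-1/\sqrt r}.
\end{equation}
\end{theo}

The function $Q$ is given by the limit in Lemma \ref{lem:sing}(ii). There is a phase transition at $r_*=\Lambda'(1/2)$. For $r\le r_*$ we have $\xi=0$, whereas for $r\ge r_*$ we have $\kappa=0$ and $R$ is affine. The formula also holds across the transition.

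For the lower tail, put
\[
h(u)=(1+u)e^{-u},\qquad\chi(x)=\int_0^\infty\Big(\frac{h(u)}{1-x}-1\Big)^+du,\quad0<x<1 .
\]
Note that $\chi(x)\sim2/(1-x)$ as $x\to1$ and $\chi(x)\sim\frac{2\sqrt2}3x^{3/2}$ as $x\to0$.

\begin{theo}\label{th:low}
Let $z=z_n$ satisfy $z\to\infty$ and $(1-z/m_n)\log n\to+\infty$. Then, as $n\to\infty$,
\[
\P(\ien\le z)\sim\frac{(\log z)^2}{(\log n)^3}\,\chi\Big(\frac z{m_n}\Big).
\]
\end{theo}

Taking $z=xn/(\log n)^2$ gives the speed of convergence in \eqref{eq:lln}.

\begin{cor}\label{cor:lln}
As $n\to\infty$,
\begin{align*}
\P\Big(\frac{(\log n)^2}n\ien\le x\Big)&\sim\frac{\chi(x)}{\log n},&&0<x<1,\\
-\log\P\Big(\frac{(\log n)^2}n\ien\ge x\Big)&\sim2e^{-1-\delta/2}\sqrt x\;\frac{n^{1-1/\sqrt x}}{\log n},&&x>1 .
\end{align*}
\end{cor}

The window around $m_n$ which the theorems leave out contains no rare tail event. Indeed, for $z=m_n(1\pm y/\log n)$ with $y\to\infty$ slowly, they give the tails $\exp(-(2e^{-1-\delta/2}+o(1))e^{y/2})$ and $(2+o(1))/y$. Since $y$ may grow arbitrarily slowly, both tails stay bounded away from $0$ when $y$ is bounded.

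For $Beta(2-\alpha,\alpha)$-coalescents with $1<\alpha<2$, the fluctuations of the branch lengths are described in \cite{BDDK}. Large deviations are known for some other functionals, such as the speed at which Kingman's coalescent comes down from infinity \cite{DPS15} and the absorption time of Beta-coalescents \cite{Vec25}.

Section 2 contains the proofs. Generating functions and ordinary differential equations were used in \cite{DIMR07,DM13} to compute moments. For Theorem \ref{th:up} we keep track of external and internal lineages together, which leads to a first order partial differential equation for the exponential moments. We study its characteristics, and then follow the classical schemes of singularity analysis \cite{FS09} and of Bahadur and Ranga Rao \cite{BR60}. The proof of Theorem \ref{th:low} is probabilistic. It separates large from small mergers in a Poissonian construction, in the spirit of the couplings in \cite{IM07,Sch12}. Section \ref{sec:mut} deals with mutations.

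\section{Proofs}

The letters $c,C$ denote positive constants which may change from line to line, $\log$ is the principal branch, and $\mathbf e$ is a standard exponential r.v.

\subsection{A generating function}

Start the coalescent in the state $(i,j)$, that is, with $i$ external and $j$ internal lineages. Each merger produces an internal lineage. Let $I$ be the internal length accumulated up to the last merger, and put
\[
F_{i,j}=\E_{i,j}[e^{\theta I}],\qquad G(x,y,\theta)=\sum_{i+j\ge1}\frac{(i+j-1)!}{i!\,j!}F_{i,j}\,x^iy^j .
\]
Let $\ca$ be the event that the state $(0,2)$ is visited, and let $\bar I$ be the internal length accumulated in all other states. Then
\begin{equation}\label{eq:top}
I=\bar I+2\mathbf e\ind_{\ca},
\end{equation}
with $\mathbf e$ independent of $(\bar I,\ca)$. Hence, for $\Re\theta<1/2$,
\[
(1-2\theta)F_{i,j}=\E_{i,j}\big[e^{\theta\bar I}(1-2\theta\ind_{\ca^c})\big].
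\]
Each visited state contributes to $\bar I$ an exponential r.v. of mean at most $3/2$. Let $H=(1-2\theta)G$, and define $\bar G$ like $G$ with $\bar I$ in place of $I$. It follows that $H$ and $\bar G$ are holomorphic near every point $(0,0,\theta)$ with $\Re\theta<2/3$.

For $b=i+j\ge2$, conditioning on the first merger gives
\[
(b-1-\theta j)F_{i,j}=\sum_{k+l\ge2}\binom ik\binom jl\lambda_{b,k+l}F_{i-k,j-l+1}.
\]
After multiplication by $(b-1)!/(i!j!)$, the right-hand side becomes
\[
\sum_{k+l\ge2}\frac{(k+l-2)!}{k!\,l!}\cdot\frac{(b-k-l)!}{(i-k)!\,(j-l)!}F_{i-k,j-l+1}.
\]
This is the coefficient of $x^iy^j$ in $g(x+y)\,\partial_yG$, where
\[
g(w)=\sum_{k\ge2}\frac{w^k}{k(k-1)}=w+(1-w)\log(1-w)
\]
is known as the offspring generating function of the fixation line \cite{Hen15}. Together with $F_{1,0}=F_{0,1}=1$, we obtain
\[
x\,\partial_xG+\big((1-\theta)y-g(x+y)\big)\partial_yG-G=-\theta y .
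\]
For $\bar G$ the recursion changes only at $(0,2)$, and the right-hand side is $-\theta(y+y^2)$.

By an \emph{orbit} we mean a solution of the characteristic system
\[
\dot x_t=-x_t,\qquad\dot y_t=g(x_t+y_t)-(1-\theta)y_t,
\]
with $w_t:=x_t+y_t\notin[1,\infty)$. Near the origin, differentiation in $\tau$ shows that
\begin{equation}\label{eq:flow}
H(x_0,y_0,\theta)=e^\tau H(x_\tau,y_\tau,\theta)-\theta\int_0^\tau e^t(1-2\theta)y_t\,dt,\qquad\tau\ge0 .
\end{equation}
The same holds for $\bar G$, with $y_t+y_t^2$ in place of $(1-2\theta)y_t$. Let $\cb$ be the set of $(x_0,y_0,\theta)\in\mathbb C^3$, with $\Re\theta<2/3$, whose orbit exists for all $t\ge0$ and tends to the origin. The origin is a sink, so $\cb$ is open. Taking $\tau$ large in \eqref{eq:flow} continues $H$ and $\bar G$ holomorphically to $\cb$, and \eqref{eq:flow} then holds on $\cb$ for every $\tau$.

We are interested in
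\[
A(x,\theta):=H(x,0,\theta)=\sum_{n\ge1}A_n(\theta)\frac{x^n}n,
\]
where $A_n(\theta)=(1-2\theta)\E[e^{\theta\ien}]$ for $\Re\theta<1/2$. For the orbit started at $(x,0)$, the function $w_t$ solves \eqref{eq:ode}. With $v_t=1-w_t$ and $J_t=\exp\int_0^tf'(w_u)du$, the variational equations give
\begin{equation}\label{eq:var}
\partial_xw_t=J_t\Big(1-\theta\int_0^t\frac{e^{-u}}{J_u}du\Big),\qquad
\partial_x^2w_t=J_t\int_0^t\frac{(\partial_xw_u)^2}{J_uv_u}du .
\end{equation}

\subsection{The critical orbit}

\begin{lem}\label{lem:orbit}
Let $0<\vt<2/3$.
\begin{enumerate}
\item[(i)] For $\theta=\vt$, there is a unique $x=\rho(\vt)\in(0,1)$ such that the solution $w^*_t=w^*_t(\vt)$ of \eqref{eq:ode} tends to $\omega(\vt)$. This solution is nonincreasing.
\item[(ii)] Let $\Re\theta=\vt$ and $|x|\le\rho(\vt)$. Then $|w_t|\le w_t^*(\vt)$, and $(x,0,\theta)\in\cb$ unless $(x,\theta)=(\rho(\vt),\vt)$. Also $(0,y,\vt)\in\cb$ if $|y|\le\omega(\vt)$ and $y\ne\omega(\vt)$.
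\item[(iii)] The functions $\rho$ and $w^*_t$ extend holomorphically to a neighbourhood of $\vt$, on which $w_t^*(\theta)=\omega(\theta)+O(e^{-t})$ uniformly.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $S_-$ be the set of $x\in[0,1)$ for which $w_t\to0$, and $S_+$ the set of those for which $\dot w_t>0$ at some time. Both are relatively open, and $0\in S_-$. If $\dot w_t>0$, then $w_t>\omega$ and $\ddot w=f'(w)\dot w+\vt xe^{-t}$ is positive from then on, so that $w$ reaches $1$. Hence the two sets are disjoint.

If $x\notin S_+$, then $f(w_1)\le\vt/e$, while $\dot w\ge(1-w)\log(1-w)$ gives $1-w_1\le(1-x)^{1/e}$. As $f(1-)=\vt$, this is impossible for $x$ near $1$. By connectedness, some $\rho$ belongs to neither set. The corresponding $w^*_t$ decreases to a positive zero of $f$, that is, to $\omega$.

Write $(x^*_t,y^*_t)$ for this orbit. Suppose that a real orbit satisfies $0\le x_t\le x_t^*$ and $0\le y_t<y_t^*$ at some time. As long as $w_t\ge\omega$, we have
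\[
\frac d{dt}(y^*_t-y_t)\ge(g'(\omega)-1+\vt)(y^*_t-y_t)=\gamma(y^*_t-y_t).
\]
So $w_t<\omega$ eventually, and then $\dot w\le f(w)$ forces the orbit to the origin. In particular $\rho$ is unique.

(ii) Since $g$ has nonnegative coefficients, Picard iteration in
\[
y_t=e^{-(1-\theta)t}y_0+\int_0^te^{-(1-\theta)(t-u)}g(x_u+y_u)\,du
\]
yields $|y_t|\le y_t^*$. If this inequality is strict at some time, we compare from then on with the real orbit through $(x_t^*,|y_t|)$, which tends to the origin by the preceding paragraph. If equality always holds, then $|g(w_u)|=g(w_u^*)$ and $e^{-\theta u}g(w_u)$ has constant argument. The first property forces $w_u=w^*_u$, because the coefficients of $w^2$ and $w^3$ in $g$ are positive. The second then forces $\theta=\vt$. The last claim follows in the same way, by comparison with the constant orbit $(0,\omega)$.

(iii) The point $(0,\omega)$ is a saddle with eigenvalues $-1$ and $\gamma$. By the analytic stable manifold theorem, its local stable manifold is a graph $y=\mathsf s(x,\theta)$, with $\mathsf s$ holomorphic near $(0,\vt)$. For a large fixed $T$, the number $\rho$ solves $y_T(x,\vt)=\mathsf s(xe^{-T},\vt)$. By \eqref{eq:var} we have $\partial_xw_T\ge(1-\vt)e^{\gamma T}$ at this point, so the implicit function theorem applies.
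\end{proof}

Deviations of order $o(n)$ correspond to small $\theta$. We put
\[
L=\log\frac1{|\theta|},\qquad\ell=\log\frac1\theta+2\log\log\frac1\theta,\qquad\phi_t=\frac{1+L(1-e^{-t})}{L(L+1)} .
\]

\begin{lem}\label{lem:smalltheta}
The functions $\rho$ and $v_t^*=1-w_t^*$ extend holomorphically to all small $\theta$ with $\Re\theta>0$. As $\theta\to0$ in a sector $|\Im\theta|\le K\Re\theta$, we have uniformly in $t$
\begin{equation}\label{eq:vstar}
v_t^*\sim\theta\phi_t,\qquad\partial_\theta\log v_t^*=O(1/|\theta|),
\end{equation}
and
\begin{equation}\label{eq:Lambda}
\frac{\Lambda(\theta)}\theta=\frac1{\ell^2}+\frac{\delta+o(1)}{\ell^3},\quad
\Lambda'(\theta)=\frac1{\ell^2}+\frac{\delta+2+o(1)}{\ell^3},\quad
\Lambda''(\theta)\sim\frac2{\theta\ell^3}.
\end{equation}
Moreover, $\Lambda''>0$ on $(0,1/2]$.
\end{lem}

\begin{proof}
If $v$ is a fixed point of
\[
(\mathcal Tv)_t=\theta\int_t^\infty(1-e^{-u}+v_0e^{-u})\exp\Big(-\int_t^u(\theta-\log v_s)\,ds\Big)du,
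\]
then $1-v$ solves \eqref{eq:ode} with $x=1-v_0$. Consider continuous functions with the norm $\|v\|=\sup_t|v_t/(\theta\phi_t)|$. On the ball $\|v-\theta\phi\|\le1/2$ we have $\theta-\log v_t=L+O(\log L)$ and $|\log v_t-\log\tilde v_t|\le2\|v-\tilde v\|$. Furthermore,
\begin{gather*}
\int_t^\infty(1-e^{-u})e^{-L(u-t)}du=\phi_t,\\
\int_t^\infty(1-e^{-u})(u-t)e^{-L(u-t)/2}du=O(\phi_t/L).
\end{gather*}
It follows that $\|\mathcal Tv-\theta\phi\|=O(\log L/L)$ and that $\mathcal T$ has Lipschitz constant $O(1/L)$, uniformly in $\Re\theta>0$. So there is a unique fixed point $v^*$ in the ball. It is holomorphic in $\theta$, because locally the same value of $L$ may be used for all $\theta$. For real $\theta$, the number $1-v^*_0$ belongs to neither $S_-$ nor $S_+$, and thus equals $\rho(\theta)$. This proves the first part of \eqref{eq:vstar}, and Cauchy's estimate gives the second.

We now know that $\theta-\log v_t^*=\ell-\log(1+L(1-e^{-t}))+o(1)$. Insert this into $v_0^*=(\mathcal Tv^*)_0$ and rescale time by $L$. By dominated convergence,
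\begin{align*}
\frac{v_0^*}\theta&=\int_0^\infty(1-e^{-u})e^{-\ell u}du+\frac{1+o(1)}{L^3}\int_0^\infty ue^{-u}\int_0^u\log(1+s)\,ds\,du\\
&=\frac1{\ell(\ell+1)}+\frac{1+\delta+o(1)}{\ell^3}.
\end{align*}
As $\Lambda=-\log(1-v_0^*)$, this is the first formula in \eqref{eq:Lambda}. The other two follow by applying Cauchy's estimates to its error term.

For the last claim, let $0<\theta<1/2$ and $0<x<\rho$. We have $\frac d{dt}(e^tw_t)=e^t(g(w_t)+\theta y_t)$, and $G(x_\tau,y_\tau,\theta)\ge w_\tau$ for large $\tau$. Hence \eqref{eq:flow} gives $G(x,0,\theta)\ge\int_0^\infty e^tg(w_t)dt$, which diverges as $x\uparrow\rho$. In view of Lemma \ref{lem:orbit}(ii), $\rho$ is the radius of convergence of $G(\cdot,0,\theta)$, that is, $\rho=\liminf_nF_{n,0}^{-1/n}$.

Given the jump chain, $\ien$ is a sum of at most $n$ independent exponential r.v.'s. Its conditional cumulant generating function $\psi$ therefore satisfies $\psi''\ge(\psi')^2/n$. By the Cauchy-Schwarz inequality, $F=F_{n,0}=\E[e^\psi]$ satisfies $F''\ge(1+1/n)(F')^2/F$, which says that $F^{-1/n}$ is concave in $\theta$. Thus $\rho$ is concave, and $\Lambda''\ge(\Lambda')^2$ on $(0,1/2]$. Since $\Lambda'>0$ near $0$, the claim follows.
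\end{proof}

For real $\theta\to0$, \eqref{eq:vstar} gives $\gamma(\theta)=\theta-1-\log v^*_\infty\sim L$. If $r=\Lambda'(\theta)$, then \eqref{eq:Lambda} gives $r^{-1/2}=\ell-1-\delta/2+o(1)$ and
\begin{equation}\label{eq:Rtheta}
R(r)\sim\frac{2\theta}{\ell^3}\sim\theta^2\Lambda''(\theta).
\end{equation}
Since $\theta=L^2e^{-\ell}$, this proves \eqref{eq:R0}.

\subsection{Exponential moments}

\begin{prop}\label{prop:mgf}
Let $\vt=\vt_n>0$ tend to $\vt_0\in[0,1/2]$. Put $\sigma=\sqrt{n\Lambda''(\vt)}$ and
\[
B_n(\vt)=Q(\vt_0)(n\vt)^{1/\gamma(\vt)}e^{n\Lambda(\vt)},
\]
and assume that $\vt\sigma\to\infty$. Then, for every $u\in\mathbb C$ and $K>0$,
\begin{gather}
A_n(\vt+u/\sigma)\sim B_n(\vt)\exp\big(un\Lambda'(\vt)/\sigma+u^2/2\big),\label{eq:mgf1}\\
|A_n(\vt+is)|\le\frac{CB_n(\vt)}{1+\sigma^2s^2}\qquad\text{for }|s|\le K\vt .\label{eq:mgf2}
\end{gather}
If $\vt_0>0$, then also $\E_{n,0}[e^{\vt\bar I}]\le CB_n(\vt)$.
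\end{prop}

This will follow from the next lemma, which describes $A$ near its singularity and defines $Q$.

\begin{lem}\label{lem:sing}
Fix $\vt_0\in[0,1/2]$ and $K>0$. There is $s_0>0$ such that the following holds for $\vt>0$ close enough to $\vt_0$, $\theta=\vt+is$ with $|s|\le K\vt$, and $|x|<\rho(\vt)$. Write $a=1/\gamma(\vt)$.
\begin{enumerate}
\item[(i)] If $|s|\le s_0$, then with $\eps=\rho(\theta)-x$,
\begin{gather}
|\eps|\ge|\rho(\theta)|-\rho(\vt)\ge c\Lambda''(\vt)s^2,\label{eq:gap}\\
|\partial_x^jA(x,\theta)|\le C|\eps|^{-j}\big(1\vee\vt/|\eps|\big)^a,\qquad j=1,2.\label{eq:bound}
\end{gather}
If $|s|>s_0$, these derivatives are bounded. When $\vt_0>0$, the same estimates hold for $\bar G(x,0,\theta)$.
\item[(ii)] There is a number $Q(\vt_0)>0$, with $Q(0)=1$, such that for $s=0$ and real $x$, as $\vt\to\vt_0$ and $\eps/\vt\to0$,
\[
x\,\partial_xA(x,\vt)\sim Q(\vt_0)\Gamma(1+a)\vt^a\big(1-x/\rho(\vt)\big)^{-1-a}.
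\]
\end{enumerate}
\end{lem}

Since the limit in (ii) is joint in $(x,\vt)$, the function $Q$ is continuous.

\begin{proof}
By Lemmas \ref{lem:orbit} and \ref{lem:smalltheta}, $\Re\Lambda''(\vt+iu)\ge c\Lambda''(\vt)$ for $|u|\le s_0\wedge K\vt$. Taylor's formula gives \eqref{eq:gap}.

We follow the orbit from $(x,0)$ until it separates from the critical orbit $w^*=w^*(\theta)$. For a constant $\eta>0$ to be chosen, put
\begin{gather*}
D_t=w_t^*-w_t,\qquad\tau=\inf\{t:|D_t|\ge\eta\},\\
k_t=\int_0^1f'(w_t^*-uD_t)\,du,\qquad U_t=\exp\int_0^tk_u\,du .
\end{gather*}
Then $\dot D_t=k_tD_t-\theta\eps e^{-t}$, so that
\begin{equation}\label{eq:D}
D_t=\eps U_t\Big(1-\theta\int_0^t\frac{e^{-u}}{U_u}du\Big).
\end{equation}
In both cases below, $\Re k_t$ and $\Re f'(w_t)$ are bounded below by a positive constant on $[0,\tau]$. Hence $|U_t|$ and $|J_t|$ grow exponentially there, $\tau$ is finite, and the brackets in \eqref{eq:var} and \eqref{eq:D} differ from $1$ by at most $|\theta|<2/3$.

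\medskip\noindent
\emph{Case 1: $\vt_0>0$.} Outside any neighbourhood of $(x,\theta)=(\rho(\vt_0),\vt_0)$, the derivatives are bounded, by Lemma \ref{lem:orbit}(ii) and compactness. So we may work in an arbitrarily small neighbourhood, where $\tau$ is large. Choose $\eta<\omega/2$ so small that, at $\theta=\vt_0$, the function $f$ is holomorphic with $\Re f'\ge\gamma/2$ within distance $2\eta$ of $[\omega,\rho]$.

By \eqref{eq:D}, $|D_t|\le Ce^{-c(\tau-t)}$ on $[0,\tau]$. Both $k_t$ and $f'(w_t)$ equal $\gamma(\theta)+O(e^{-t}+|D_t|)$, and this error has a bounded integral. Therefore
\[
|J_t|\asymp|U_t|\asymp e^{t\Re\gamma(\theta)},\qquad e^{\tau\Re\gamma(\theta)}\asymp1/|\eps| ,
\]
and \eqref{eq:var} gives $|\partial_x^jw_t|\le C|\eps|^{-j}$ on $[0,\tau]$. By Lemma \ref{lem:orbit}(ii), the point $(x_\tau,y_\tau,\theta)$ is close to the set
\[
\{(0,y,\vt_0):|y|\le\omega(\vt_0),\ |y-\omega(\vt_0)|=\eta\},
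\]
which is a compact subset of $\cb$. Differentiating \eqref{eq:flow} in $x$, with $\tau$ held fixed, we get $|\partial_x^jA|\le Ce^\tau|\eps|^{-j}$, and likewise for $\bar G$. By \eqref{eq:gap}, $|s|\log(1/|\eps|)$ is bounded. Hence $e^\tau\asymp|\eps|^{-a}$, which proves (i).

In the setting of (ii), $w_{\tau+t}$ converges for each $t\le0$ to the solution $\hat w_t$ of $\dot w=f(w)$ with $\hat w_0=\omega-\eta$, at $\theta=\vt_0$. Write
\[
\log U_\tau-\gamma(\vt)\tau=\int_0^\tau\big(f'(w_t^*)-\gamma(\vt)\big)dt+\int_{-\tau}^0\big(k_{\tau+t}-f'(w^*_{\tau+t})\big)dt .
\]
By dominated convergence, both integrals have limits depending only on $\vt_0$ and $\eta$. So has the bracket in \eqref{eq:D} at $t=\tau$. Since $D_\tau=\eta$, the quantity $\eps^ae^\tau$ has a positive limit. Moreover, by \eqref{eq:flow},
\[
e^{-\tau}A(x,\vt)\to H(0,\omega-\eta,\vt_0)-\vt_0(1-2\vt_0)\int_{-\infty}^0e^t\hat w_t\,dt .
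\]
The series $H(0,y,\vt_0)=(1-2\vt_0)y+y^2/2+\cdots$ converges for $|y|<\omega$ and has nonnegative coefficients, and $\vt_0\hat w_t\le\omega/2<\omega-\eta$. So the last limit is positive. Thus $\eps^aA(x,\vt)$ tends to a positive constant depending only on $\vt_0$. This relation may be differentiated in $x$, because $\eps^{2+a}\partial_x^2A$ is bounded. This proves (ii).

\medskip\noindent
\emph{Case 2: $\vt_0=0$.} Take $\eta=e^{-3}$. For $\theta=0$ we have $v_t=v_0^{e^{-t}}$ and $H=-\log(1-w)$, where $w=x+y$. So the conditions $|x|\le1$, $|w|\le1$, $|1-w|\ge\eta/2$ and $\theta=0$ define a compact subset of $\cb$. For such $(x,w)$ and small $\theta$, it follows that
\begin{equation}\label{eq:H0}
H+\log(1-w)\text{ and its first two derivatives in }(x,y)\text{ are }O(|\theta|).
\end{equation}
This settles the case $|\eps|\ge\eta$, and we assume $|\eps|<\eta$. Since $f'(w)=\theta-1-\log(1-w)$, both $\Re k_t$ and $\Re f'(w_t)$ exceed $1$ on $[0,\tau]$.

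Put $Z_t=D_t/v_t^*$. By Lemma \ref{lem:orbit}(ii) and \eqref{eq:vstar}, the real parts of $v_t^*$ and of $v_t=v_t^*+D_t$ are at least $c|v_t^*|$. Hence $|1+uZ_t|\ge c(1+u|Z_t|)$ for $0\le u\le1$. An integration by parts gives
\[
q_t:=1+f'(w_t)-k_t=\int_0^1\frac{du}{1+uZ_t},
\]
so that $|q_t-1|\le C|Z_t|$ and $|q_t|\le C(1+|Z_t|)^{-1/2}$.

Let $t_1\le t_2\le\tau$ be the first times at which $|\eps U_t|\ge\vt L^{-3}$ and $|\eps U_t|\ge\vt L$, respectively. Recall that $D_t\sim\eps U_t$ and $c\vt L^{-2}\le|v_t^*|\le C\vt L^{-1}$. For $t<t_1$ we thus have $|Z_t|\le CL^{-1}e^{t-t_1}$, and for $t_2\le t\le\tau$ we have $|Z_t|\ge cL^2e^{t-t_2}$. For $t<t_2$ we have $\Re k_t\ge L/2$, whence $t_2-t_1=O(\log L/L)$. Together these facts show that $\int_0^tq_u\,du=t\wedge t_1+o(1)$, that is,
\begin{equation}\label{eq:J}
e^tJ_t\sim e^{t\wedge t_1}D_t/\eps\qquad\text{uniformly on }[0,\tau].
\end{equation}
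In particular $|J_\tau|\le C/|\eps|$ and
\[
\int_0^\tau\Big|\frac{J_t}{v_t}\Big|dt\le\frac C{|\eps|}\int_0^\tau(1\wedge|Z_t|)e^{-(t-t_1)^+}dt\le\frac C{|\eps|}.
\]
By \eqref{eq:var}, $\partial_xw_t\sim J_t$ and $|\partial_x^2w_t|\le C|J_t/\eps|$. We differentiate \eqref{eq:flow} with $\tau$ held fixed, and use \eqref{eq:H0}, \eqref{eq:J} and $v_\tau\sim D_\tau$. This yields
\begin{equation}\label{eq:A12}
\partial_xA=e^\tau J_\tau\Big(\frac1{v_\tau}+o(1)\Big)\sim\frac{e^{t_1}}\eps,\qquad
|\partial_x^2A|\le C\frac{e^\tau|J_\tau|}{|\eps|}\le C\frac{e^{t_1}}{|\eps|^2}.
\end{equation}

It remains to evaluate $t_1$. For the real parameter $\vt$, the convexity of $f$ and $\dot w^*_t\le0$ give $0\le\gamma(w_t^*-\omega)\le f(w_t^*)\le\vt e^{-t}$. With \eqref{eq:vstar}, this shows that $\log(v^*_\infty(\vt)/v^*_t(\vt))=O(e^{-t}\log L)$, and then that
\[
k_t=\gamma(\vt)+O\big(|s|/\vt+e^{-t}\log L+|Z_t|\big).
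\]
Integrating over $[0,t_1]$, we obtain
\[
\log^+(\vt/|\eps|)=t_1\big(\gamma(\vt)+O(|s|/\vt)\big)+O(\log L),
\]
which is also true if $t_1=0$. By \eqref{eq:gap} we have $\vt/|\eps|\le CL^3\vt^2/s^2$, so $(|s|/\vt)\log^+(\vt/|\eps|)=O(\log L)$. As $\gamma(\vt)\sim L$, we conclude that
\[
t_1=a\log^+(\vt/|\eps|)+o(1).
\]
Now \eqref{eq:A12} gives both (i) and (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mgf}]
Write $a=1/\gamma(\vt)$ and $a_0=\lim a\in[0,\infty)$. By \eqref{eq:Lambda}, $n\vt\asymp(\vt\sigma)^2\gamma(\vt)^3\to\infty$.

The coefficient of $x^{n-2}$ in $\partial_x^2A$ is $(n-1)A_n$. We estimate it by Cauchy's formula on the circle $|x|=\rho(\vt)e^{-1/n}$. If $|s|\le s_0$, then by \eqref{eq:gap} this circle is at distance at least $c(1+\sigma^2s^2)/n$ from $\rho(\vt+is)$. Hence $\oint|\eps|^{-2}|dx|\le Cn/(1+\sigma^2s^2)$, and \eqref{eq:bound} gives \eqref{eq:mgf2}. If $s_0<|s|\le K\vt$, we get $|A_n|\le Ce^{n\Lambda(\vt)}/n$, which suffices. The bound for $\bar I$ is obtained in the same way from $\bar G$.

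Now let $\theta=\vt+u/\sigma$. Since $\theta/\vt\to1$, we have $\Lambda''(\theta)\sim\Lambda''(\vt)$, and
\begin{equation}\label{eq:taylor}
n\Lambda(\theta)=n\Lambda(\vt)+un\Lambda'(\vt)/\sigma+u^2/2+o(1)
\end{equation}
locally uniformly in $u$. Also $\gamma(\Re\theta)-\gamma(\vt)=O(1/(\vt\sigma))$, by \eqref{eq:vstar} if $\vt_0=0$, and $\log(n\vt)=o(\gamma(\vt)^2\vt\sigma)$. Therefore
\begin{equation}\label{eq:power}
(n\Re\theta)^{1/\gamma(\Re\theta)}\sim(n\vt)^a .
\end{equation}
Consider
\[
\Psi_n(\zeta,u)=\frac{x\,\partial_xA(x,\theta)}{n(n\vt)^a},\qquad x=\rho(\theta)e^{-\zeta/n},
\]
on the convex domain $\{\Re\zeta>(\Im u)^2/2\}\subset\mathbb C^2$. On each compact subset, \eqref{eq:taylor} shows that $|x|<\rho(\Re\theta)$ for large $n$. By Lemma \ref{lem:sing} and \eqref{eq:power}, the holomorphic functions $\Psi_n$ are locally bounded, and they converge to $Q(\vt_0)\Gamma(1+a_0)\zeta^{-1-a_0}$ at real points. By Vitali's theorem they converge on the whole domain, together with their derivatives.

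Fix $u$ and $\zeta_0>(\Im u)^2/2$. Cauchy's formula for $(x\partial_x)^2A$ reads
\[
\frac{A_n(\theta)}{(n\vt)^ae^{n\Lambda(\theta)}}=-\frac1{2\pi i}\int_{\zeta_0-i\pi n}^{\zeta_0+i\pi n}\partial_\zeta\Psi_n(\zeta,u)\,e^\zeta\,d\zeta .
\]
The integrand is $O(|\zeta|^{-2})$ by \eqref{eq:bound}. So the right-hand side tends to
\[
\frac{Q(\vt_0)\Gamma(2+a_0)}{2\pi i}\int_{\zeta_0-i\infty}^{\zeta_0+i\infty}\zeta^{-2-a_0}e^\zeta\,d\zeta=Q(\vt_0).
\]
With \eqref{eq:taylor}, this is \eqref{eq:mgf1}.
\end{proof}

\subsection{Proof of Theorem \ref{th:up}}

First take any sequence $\vt<1/2$ as in Proposition \ref{prop:mgf}, and define $\sigma,\kappa,\xi$ as in the theorem with $\vt$ in place of $\theta$. We claim that if $\xi$ is bounded and $\kappa$ is bounded away from $0$, then
\begin{equation}\label{eq:claim}
\P(\ien\ge z)\sim\frac{B_n(\vt)e^{-\vt z}}{2\vt}\,e^{\kappa^2/2-\kappa\xi}\,\Phi(\xi-\kappa).
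\end{equation}
Let $\psi$ be continuous and integrable, with compactly supported Fourier transform $\hat\psi(s)=\int e^{-isu}\psi(u)du$. Fourier inversion gives
\[
\E\big[e^{\vt\ien}\psi(\vt(\ien-z))\big]
=\frac1{4\pi\vt\kappa}\int\hat\psi\Big(\frac s{\vt\sigma}\Big)\frac{A_n(\vt+is/\sigma)e^{-isz/\sigma}}{1-is/\kappa}\,ds .
\]
By Proposition \ref{prop:mgf} and dominated convergence, this equals
\[
\frac{B_n(\vt)}{2\vt\kappa}\Big(p_\kappa(\xi)\int\psi+o(1)\Big),\qquad
p_\kappa(\xi)=\frac1{2\pi}\int\frac{e^{-s^2/2-is\xi}}{1-is/\kappa}\,ds .
\]
Here $p_\kappa(\xi)=\kappa e^{\kappa^2/2-\kappa\xi}\Phi(\xi-\kappa)$ is the density of the independent sum of a standard normal r.v. and $\mathbf e/\kappa$, and it stays bounded away from $0$. The function $e^{-u}\ind_{\{u\ge0\}}$ lies between two such functions $\psi$ whose integrals are arbitrarily close to $1$; see \cite{GV81}. This proves \eqref{eq:claim}.

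Now let $\theta,\sigma,\kappa,\xi$ be as in the theorem. Passing to subsequences, we may assume that $\theta$, $\kappa$ and $\xi$ converge in $[0,\infty]$. We have $\theta\sigma\to\infty$. This is clear if $\lim\theta>0$. Otherwise \eqref{eq:Rtheta}, \eqref{eq:R0} and $n=\beta e^\beta$ give
\[
\theta^2\sigma^2\sim nR(r)\asymp\sqrt{z/m_n}\,\exp\Big(\beta\big(1-\sqrt{m_n/z}\big)\Big)\to\infty .
\]
There are three cases.

If $\lim\kappa>0$, then $\xi=0$, and \eqref{eq:claim} with $\vt=\theta$ is the assertion.

If $\kappa\to0$ and $\xi$ is bounded, then $\theta\to1/2$, and we apply \eqref{eq:claim} with $\vt=\theta-1/\sigma$. Passing from $\theta$ to $\vt$ increases both $\kappa$ and $\xi$ by $1+o(1)$. By \eqref{eq:taylor} and \eqref{eq:power}, it multiplies $B_n(\theta)e^{-\theta z}$ by $e^{\xi+1/2+o(1)}$. These changes cancel on the right-hand side of \eqref{eq:claim}, and the assertion follows.

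If $\xi\to\infty$, then $\theta=1/2$. We have $A_n(1/2)=\E[e^{\bar I/2};\ca]$ and, by \eqref{eq:top},
\[
\P(\ien\ge z)=\E\big[1\wedge e^{(\bar I-z)/2};\ca\big]+\P(\bar I\ge z,\ca^c).
\]
With $\vt=1/2+1/\sigma$, Proposition \ref{prop:mgf} therefore gives
\begin{align*}
\big|\P(\ien\ge z)-A_n(\tfrac12)e^{-z/2}\big|
&\le\E\big[e^{(\bar I-z)/2};\bar I\ge z\big]\\
&\le e^{-\vt z}\,\E[e^{\vt\bar I}]\le CB_n(\tfrac12)e^{-z/2}e^{-\xi}.
\end{align*}
Since $A_n(1/2)\sim B_n(1/2)$, the assertion holds here too.

Finally, if $r\to0$, then $\theta\to0$, $\xi=0$ and $e^{\kappa^2/2}\Phi(-\kappa)\sim2/(\sigma\sqrt{2\pi})$. Thus \eqref{eq:small} follows from \eqref{eq:Rtheta} and $\gamma(\theta)\sim\ell\sim r^{-1/2}$. \qed

\subsection{Proof of Theorem \ref{th:low}}

We begin with a comparison between $Y_t$ and $N_t$.

\begin{lem}\label{lem:crp}
For $t\ge0$,
\[
\E[N_t]\le(en)^{e^{-t}},\qquad\E\big[(Y_t-(1-e^{-t})N_t)^2\big]\le2nt .
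\]
\end{lem}

\begin{proof}
Put $\alpha=e^{-t}$. By \cite{BS98,Pit99}, the law of $\Pi_t^{(n)}$ is given by the $(\alpha,0)$ Chinese restaurant process. That is, if the first $k$ elements form $N$ blocks, the next one starts a new block with probability $\alpha N/k$, and joins a given block of size $j$ with probability $(j-\alpha)/k$. Hence $\E[N_t]=\prod_{k<n}(1+\alpha/k)\le(en)^\alpha$.

In one step, $V=Y-(1-\alpha)N$ decreases by $1-\alpha$ with probability $\alpha N/k$, increases by $1$ with probability $(1-\alpha)(N-Y)/k$, and is otherwise unchanged. Its increment has conditional mean $-(1-\alpha)V/k$ and second moment at most $2(1-\alpha)$. So each element adds at most $2t$ to $\E[V^2]$.
\end{proof}

For $t\le1$, it follows that
\begin{equation}\label{eq:N2}
\|N_t\|_2\le\|\sqrt{nN_t}\|_2\le Cn^{1-t/4}.
\end{equation}
The total length after time $1$ is dominated by a sum of $N_1$ exponential r.v.'s of mean $2$, so its $L^2$ norm is $O(n^{3/4})$. Hence the expected total length is $O(n/\log n)$, and by exchangeability each external branch has expected length $O(1/\log n)$. Lemma \ref{lem:crp} and \eqref{eq:N2} also give
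\begin{equation}\label{eq:IN}
\Big\|\ien-\int_0^1tN_t\,dt\Big\|_2\le\frac{Cn}{\beta^3}.
\end{equation}

Put $x=z/m_n$. Passing to subsequences, it suffices to treat two cases.

\medskip\noindent
\emph{Case 1: $x$ is bounded away from $0$.} Take a Poisson point process on $(0,\infty)\times(0,1)$ with intensity $p^{-2}dt\,dp$, and at each point $(t,p)$ replace $N$ by $N-\lfloor pN\rfloor$. A drop of size $k<N$ then occurs at rate $N/k-N/(k+1)$, so we may assume that $(N_t)$ is constructed in this way. Call a point \emph{large} if $p>1/\beta$. List the large points as $(t_i,p_i)$ and put $\Xi_t=\prod_{t_i\le t}(1-p_i)$.

Since $\log(n/\beta)=\beta$, the other points decrease $N$ at mean rate
\[
\int_0^{1/\beta}\frac{\lfloor pN\rfloor}{p^2}dp=N\big(\log^+(N/\beta)+O(1)\big)=\beta N+O(\sqrt{nN}),
\]
with variance rate at most $N^2/\beta$. Consequently
\[
N_t=n-\beta\int_0^tN_u\,du-\sum_{t_i\le t}p_iN_{t_i-}+X_t,
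\]
where $X$ is the sum of three terms: a drift with density $O(\sqrt{nN_t})$; a martingale (also conditionally on the large points) with variance rate at most $N_t^2/\beta$; and rounding errors in $[0,1)$ at the times $t_i$. Variation of constants gives
\[
\int_0^1tN_t\,dt=n\int_0^1te^{-\beta t}\Xi_t\,dt+\int_0^1\Big(\int_u^1te^{-\beta(t-u)}\frac{\Xi_t}{\Xi_u}dt\Big)dX_u .
\]
The inner integral depends only on the large points and lies between $0$ and $(1+\beta u)/\beta^2$. By \eqref{eq:N2}, the drift and the martingale each contribute $O(n/\beta^3)$ in $L^2$. The rounding errors contribute $O(1)$. With \eqref{eq:IN}, we obtain
\begin{equation}\label{eq:W}
\big\|\beta(1-\ien/m_n)-W\big\|_2\le C,\qquad W=\beta\int_0^\infty ue^{-u}(1-\Xi_{u/\beta})\,du .
\end{equation}

Since $1-\Xi_t$ lies between the maximum and the sum of the $p_i$ with $t_i\le t$,
\[
\max_iW_i\le W\le\sum_iW_i,\qquad W_i=\beta p_i\,h(\beta t_i).
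\]
The points $(\beta t_i,\beta p_i)$ have intensity $q^{-2}du\,dq$ on $(0,\infty)\times(1,\beta)$. For $y\ge1$, the number of $W_i$ exceeding $y$ is thus Poisson with mean
\begin{equation}\label{eq:mean}
\frac1y\int_0^\infty\big(h(u)-y/\beta\big)^+du\le\frac2y .
\end{equation}
Take $y=(1-x)\beta\to\infty$. The probability that two of the $W_i$ exceed $y^{2/3}$ is $O(y^{-4/3})$. The sum of those not exceeding $y^{2/3}$ has mean $O(\log y)$ and variance at most $2y^{2/3}$. By \eqref{eq:W} and Chebyshev's inequality, for every $\eta>0$,
\[
\P\Big(\big|\beta(1-\ien/m_n)-\max_iW_i\big|>\eta y\Big)=O(y^{-4/3}).
\]
The integral in \eqref{eq:mean} is a positive continuous function of $y/\beta\in[0,1)$. Applying \eqref{eq:mean} at $(1\pm\eta)y$ and letting $\eta\to0$, we get $\P(\ien\le z)\sim\chi(x)/\beta$. This is the assertion, since $\log z\sim\log n\sim\beta$.

\medskip\noindent
\emph{Case 2: $x\to0$.} Put $\nu=z(\log z)^2$ and $\Delta=\sqrt{z/n}$. Then $\nu/n\to0$ and $\Delta\log n\to0$, and we have to show that
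\begin{equation}\label{eq:far}
\P(\ien\le z)\sim\frac{2\sqrt2}3\,\frac{\Delta\nu}n .
\end{equation}
Let $P_k=\P(I^{(k)}\le z)$, which is nonincreasing in $k$ by consistency of the coalescents. Fix $K$ such that $\sqrt{z/n}\log n\le1/40$ for all large $z$ and all $n\ge K\nu$. We first derive bounds which hold for every such $n$.

Let $S$ be the first time at which $N_t\le n/2$ or $I_t:=\int_0^tY_u\,du>z$. On $\{S>4\Delta\}$ we have $\int_0^{4\Delta}(1-e^{-t})N_t\,dt\ge2z$ and $I_{4\Delta}\le z$. By Lemma \ref{lem:crp} and Markov's inequality, this has probability at most $Cn^{1/2}\Delta^{3/2}/z\le Cn^{-1/4}$. The same bound applies after a restart in which the current blocks are regarded as singletons, since this can only decrease $Y$. Hence
\begin{equation}\label{eq:S}
\P(S>4j\Delta)\le(Cn^{-1/4})^j\quad(j\ge0),\qquad\E[S]\le C\Delta .
\end{equation}
The process $n-N_t$ has drift at most $n\log n$ and variance rate at most $n^2$. On $\{S\le8\Delta,\ N_S\le n/2\}$, its martingale part at time $S$ is at least $n/4$. Therefore
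\[
\P(N_S\le n/2)\le16\,\E[S]+Cn^{-1/2}\le C\Delta .
\]

On $\{\ien\le z\}$ we have $N_S\le n/2$. Given the past and $N_S=k$, the remaining internal length stochastically dominates $I^{(k)}$. The rate of a jump from $b$ to $k$ blocks is
\[
q(b,k)=\frac b{(b-k)(b-k+1)},
\]
which is at most $16/n$ for $n/2<b\le n$ and $k\le n/4$. So for $j\ge0$,
\begin{equation}\label{eq:rec}
\P(\ien\le z,\ N_S>j)\le\frac{C\Delta}n\sum_{j<k\le n/4}P_k+C\Delta P_{\lceil n/4\rceil}.
\end{equation}
With $j=0$ and monotonicity, we find $P_n\le C\sqrt z\,n^{-3/2}\sum_{k\le n}P_k$ for all $n\ge K\nu$. As $\sum_{n>K\nu}\sqrt z\,n^{-3/2}=O(1/\log z)$, summing this inequality over $K\nu<n\le n'$ and letting $n'\to\infty$ yields
\[
\sum_{k\ge1}P_k=O(\nu),\qquad\sum_{k>K\nu}P_k=o(\nu),\qquad P_n\le\frac{C\Delta\nu}n\quad(n\ge K\nu).
\]

We return to our sequence $n$, for which $n/\nu\to\infty$. By \eqref{eq:rec}, $\P(\ien\le z,\ N_S>K\nu)=o(\Delta\nu/n)$. By the compensation formula,
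\begin{equation}\label{eq:comp}
\P(\ien\le z,\ N_S\le K\nu)=\sum_{k\le K\nu}\int_0^\infty\E\big[\ind_{\{t<S\}}\,q(N_t,k)\,\pi_{t,k}\big]dt .
\end{equation}
Here $\pi_{t,k}$ is the probability, given the past and a jump to $k$ blocks at time $t$, that the remaining internal length is at most $z-I_t$.

Let $t=u\Delta$ and $k=\lceil v\nu\rceil$, with $u,v>0$ fixed. Since $\E[n-N_t]\le tn\log n=o(n)$, we have $N_t/n\to1$ and $nq(N_t,k)\to1$ in probability. By Lemma \ref{lem:crp}, $I_t/z\to u^2/2$ in probability and $\E[Y_t]=O(n\Delta)$.

The internal length remaining after the jump is that of a $k$-coalescent, plus the lengths of those of its external branches which start from non-singleton blocks. By \eqref{eq:lln}, the first part divided by $z$ tends to $v$ in probability. The number of non-singleton blocks after the jump has conditional mean at most $1+kY_t/N_t$. So on $\{t<S\}$, the second part has expectation $O((1+\nu\Delta)/\log\nu)=o(z)$.

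It follows that $\ind_{\{t<S\}}\pi_{t,k}\to\ind_{\{u^2/2+v<1\}}$ in probability, for almost every $(u,v)$. By \eqref{eq:S} and dominated convergence, the right-hand side of \eqref{eq:comp} is asymptotic to
\[
\frac{\Delta\nu}n\int_0^{\sqrt2}\Big(1-\frac{u^2}2\Big)du=\frac{2\sqrt2}3\,\frac{\Delta\nu}n .
\]
This proves \eqref{eq:far}. \qed

\section{Application to population genetics}\label{sec:mut}

Place mutations on the tree at rate $\mu>0$ per unit length, and let $M_I^{(n)}$ be the number of those on internal branches. Given $\ien$, this number is Poisson with mean $\mu\ien$. It was shown in \cite{KPS14} that $(\log n)^2M_I^{(n)}/n\to\mu$ in probability. Our results show that a deficit of shared mutations is only logarithmically rare, whereas an excess has stretched exponential probability.

\begin{prop}
As $n\to\infty$,
\begin{align*}
\P\Big(\frac{(\log n)^2}nM_I^{(n)}\le\mu x\Big)&\sim\frac{\chi(x)}{\log n},&&0<x<1,\\
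-\log\P\Big(\frac{(\log n)^2}nM_I^{(n)}\ge\mu x\Big)&\sim2e^{-1-\delta/2}\sqrt x\;\frac{n^{1-1/\sqrt x}}{\log n},&&x>1 .
\end{align*}
\end{prop}

\begin{proof}
Let $z=xn/(\log n)^2$ and $z_\pm=z(1\pm(\log n)^{-2})$. Chernoff's bounds for the Poisson distribution give, with $\epsilon_n=\exp(-cn/(\log n)^6)$,
\begin{gather*}
\P(\ien\le z_-)-\epsilon_n\le\P(M_I^{(n)}\le\mu z)\le\P(\ien\le z_+)+\epsilon_n,\\
\P(\ien\ge z_+)-\epsilon_n\le\P(M_I^{(n)}\ge\mu z)\le\P(\ien\ge z_-)+\epsilon_n .
\end{gather*}
The first claim now follows from Theorem \ref{th:low}. The second follows from \eqref{eq:small}, since \eqref{eq:R0} gives $R(z_\pm/n)\sim R(z/n)=o((\log n)^{-6})$.
\end{proof}

\end{document}
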